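\documentclass[11pt]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Gm}{\mathbf G_m}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Unramified Brauer classes and Kummer theory]{Unramified Brauer classes on quotients by a finite group, via Kummer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
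For a finite subgroup $G$ of $SL_n(k)$, with $k$ of characteristic zero, Colliot-Th\'el\`ene showed under a mild condition at the prime $2$ that the normalized unramified Brauer classes of $SL_{n,k}/G$ come from classes in $H^2(G,\mu(k))$ which vanish on all abelian subgroups. We give a short proof of this theorem. The birational theory of algebraic tori is replaced by an elementary lemma on powers in a cyclotomic extension.
\end{abstract}

\maketitle

\section{Introduction}

We work over a field $k$ of characteristic zero. We write $\mu_m$ for the group of $m$-th roots of unity in an algebraic closure of $k$, and $\mu(k)$ for the torsion subgroup of $k^\times$. If $F/k$ is a finitely generated field extension, the unramified Brauer group $\Br_{nr}(F/k)\subset\Br(F)$ consists of the classes with zero residue at every rank one discrete valuation of $F$ trivial on $k$. We use three of its basic properties (see \cite{ctsb} and \cite[\S5]{cts}).

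\begin{itemize}
\item[(B1)] Compatible inclusions $k\subset k'$ and $F\subset F'$ send $\Br_{nr}(F/k)$ into $\Br_{nr}(F'/k')$.
\item[(B2)] If $F/k$ is purely transcendental, then $\Br_{nr}(F/k)=\Br(k)$.
\item[(B3)] If $W$ is a smooth integral $k$-variety, then
$$\Br_{nr}(k(W)/k)\subset\Br(W)\subset\Br(k(W)).$$
\end{itemize}

Fix $n\geq2$ and a finite subgroup $G\subset SL_n(k)$, acting on $X=SL_{n,k}$ by right translations. Put $Y=X/G$, and let $y_0\in Y(k)$ be the image of $1$. Evaluation at $y_0$ gives a decomposition
$$\Br_{nr}(k(Y)/k)=\Br(k)\oplus\Br^0_{nr}(k(Y)),$$
where the second summand consists of the \emph{normalized} classes, those with $\alpha(y_0)=0$.

Bogomolov \cite{bog} computed this group over an algebraically closed field. Over number fields, its algebraic part was studied by Harari \cite{har} and Demarche \cite{dem}. Colliot-Th\'el\`ene \cite{ct} treated the whole group over any $k$ satisfying the following condition, which he calls $Cyc(G,k)$:

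\medskip
\emph{Whenever $G$ has an element of order $2^r$, the group $\Gal(k(\mu_{2^r})/k)$ is cyclic.}
\medskip

His main theorem (Theorem \ref{main} below) embeds $\Br^0_{nr}(k(Y))$ in the group of classes of $H^2(G,\mu(k))$ that vanish on every abelian subgroup of $G$. It implies, for instance, that $\Br_{nr}(\Q(Y)/\Q)=\Br(\Q)$ when $G$ has odd order.

The difficulty lies in the vanishing on an abelian subgroup $A$, since $X/A$ need not be $k$-rational. In \cite{ct} it is overcome by showing that $X/A$ is birationally a direct factor of a rational variety. This takes the no-name lemma, Voskresenski\u{\i}'s passage to a torus, a flasque resolution of that torus, and the theorem of Endo and Miyata on flasque tori with cyclic splitting field. One could appeal instead to Saltman's construction of generic abelian extensions \cite{sal}. Lucchini Arteche \cite[Prop.~4.1]{la} proved a more general vanishing statement using a formula of Borovoi, Demarche and Harari \cite[Thm.~8.1]{bdh}, itself obtained by reduction to finite fields. Loughran and Santens \cite[\S6]{ls} describe unramified classes by central extensions, by means of a theory of residues on the stack $BG$.

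The proof below needs none of these results. We consider $X/A$ only over a field where $A$ is diagonalizable, and there it is rational by Fischer's monomial argument. This leaves one question about an element $a\in k^\times$ and a prime power $q$: if $a$ is a $d$-th power in $k(\mu_d)$ for \emph{every} divisor $d$ of $q$, is it a $q$-th power in $k$? When $k(\mu_q)/k$ is cyclic, a few lines show that it is (Lemma \ref{kummer}).

The contribution of this note is the reduction to that question. Restriction to abelian subgroups is Bogomolov's idea. Lemma \ref{hs} is standard (compare \cite[Prop.~3.2]{la}), and the passage from $k^\times$ to $\mu(k)$ is done as in \cite{ct}. Lemma \ref{kummer} is a variant of the classical computation behind the Grunwald--Wang theorem \cite[Ch.~X, \S1]{at}. Our argument concerns the Brauer group only: it does not give the direct factor statement, or its consequence for unramified cohomology of higher degree \cite[Prop.~2.2, Thm.~2.4]{ct}.

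Statements of \cite{ct} are numbered as in the preprint of January 2012.

\section{The results}

We begin with three lemmas. Subgroups of $G$ always act trivially on the field of constants.

\begin{lem}\label{hs}
For each subgroup $H\subset G$ and each field extension $K/k$ there is an exact sequence
$$0\to H^2(H,K^\times)\to\Br(X_K/H)\to\Br(X_K),$$
compatible with shrinking $H$ and enlarging $K$. At the generic point, the first map is the natural map $H^2(H,K^\times)\to H^2(H,K(X)^\times)\subset\Br(K(X)^H)$.
\end{lem}

\begin{proof}
The Galois \'etale cover $X_K\to X_K/H$ has a Hochschild--Serre spectral sequence
$$H^i(H,H^j(X_K,\Gm))\Rightarrow H^{i+j}(X_K/H,\Gm).$$
Since $K[SL_n]^\times=K^\times$ and $\Pic(SL_{n,K})=0$, the row $j=0$ is $H^i(H,K^\times)$ and the row $j=1$ is zero. This gives the exact sequence. The compatibilities follow from the functoriality of the spectral sequence.
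\end{proof}

\begin{lem}[after Fischer \cite{fis}]\label{fischer}
Let $B\subset G$ be an abelian subgroup killed by $m$, and let $K=k(\mu_m)$. Then $K(X)^B/K$ is purely transcendental. Consequently, any $\alpha\in\Br_{nr}(k(Y)/k)$ pulls back to the constant class $\alpha(y_0)_K$ on $X_K/B$.
\end{lem}

\begin{proof}
Conjugating by an element of $GL_n(K)$, we may assume that $B$ is diagonal. Then $B$ multiplies each matrix entry $x_{ij}$ by a character. The equation $\det=1$ has degree one in $x_{nn}$, so $K(X)$ is the field of rational functions in the other $n^2-1$ entries. Let $M$ be the free abelian group of Laurent monomials in these entries, and $M_0$ the subgroup of invariant monomials. Then $K(X)^B$ is the fraction field of $K[M]^B=K[M_0]$, and $M_0$ is free. This proves the first assertion.

By (B1)--(B3), the pull-back of $\alpha$ to $X_K/B$ is therefore constant. Its value at the image of $1$ is $\alpha(y_0)_K$.
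\end{proof}

\begin{lem}\label{kummer}
Let $q\geq1$ be an integer such that $k(\mu_q)/k$ is cyclic. If $a\in k^\times$ is a $d$-th power in $k(\mu_d)$ for every divisor $d$ of $q$, then $a$ is a $q$-th power in $k$.
\end{lem}

\begin{proof}
Let $\sigma$ generate $\Gal(k(\mu_q)/k)$, and define $d$ by $\mu_q\cap k=\mu_d$. The endomorphism $\zeta\mapsto\sigma(\zeta)/\zeta$ of the cyclic group $\mu_q$ has kernel $\mu_d$, so its image is $\mu_{q/d}$.

Write $a=b^q$ with $b\in k(\mu_q)$. As $k(\mu_d)=k$, one $d$-th root of $a$ lies in $k$, and then all of them do. In particular $b^{q/d}\in k$, so that $\sigma(b)/b\in\mu_{q/d}$. Hence $\sigma(b)/b=\sigma(\zeta)/\zeta$ for some $\zeta\in\mu_q$. Now $b/\zeta\in k$ and $(b/\zeta)^q=a$.
\end{proof}

Let $H^2_{nr}(G,k(X)^\times)$ be the group of unramified classes in
$$H^2(G,k(X)^\times)=\Ker[\Br(k(Y))\to\Br(k(X))].$$
By Lemma \ref{fischer} with $B=1$ and $m=1$, an unramified class is normalized if and only if it vanishes in $\Br(X)\subset\Br(k(X))$. Using Lemma \ref{hs} to regard $H^2(G,k^\times)$ as a subgroup of $\Br(k(Y))$, we thus have
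\begin{equation}\label{incl}
\Br^0_{nr}(k(Y))=H^2_{nr}(G,k(X)^\times)\subset H^2(G,k^\times).
\end{equation}

\begin{theo}[{\cite[Thm.~2.3]{ct}}]\label{abelian}
Let $\alpha\in\Br^0_{nr}(k(Y))$, let $A\subset G$ be an abelian subgroup, and let $\alpha_A\in H^2(A,k^\times)$ be the restriction of $\alpha$.

(i) If $Cyc(G,k)$ holds, then $\alpha_A=0$.

(ii) In all cases, $2\alpha_A=0$.
\end{theo}

\begin{proof}
(i) By \eqref{incl}, $\alpha$ is the class of a central extension of abstract groups
$$1\to k^\times\to E\xrightarrow{\ \pi\ }G\to1.$$
For a subgroup $B\subset G$, put $E_B=\pi^{-1}(B)$. Suppose that $B$ is abelian and killed by $m$. By Lemmas \ref{hs} and \ref{fischer}, the image of $\alpha$ in $H^2(B,k(\mu_m)^\times)$ is zero. Equivalently, the inclusion $k^\times\subset k(\mu_m)^\times$ extends to a homomorphism
$$\varphi:E_B\to k(\mu_m)^\times.$$
This has two consequences.

\begin{itemize}
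\item[(1)] \emph{The group $E_A$ is abelian.} Indeed, for $B=A$ the map $(\varphi,\pi)$ embeds it in $k(\mu_m)^\times\times A$.
\item[(2)] \emph{If $z\in E$ and $z^m\in k^\times$, then $z^m$ is an $m$-th power in $k(\mu_m)$.} Indeed, for $B=\langle\pi(z)\rangle$ we get $z^m=\varphi(z)^m$.
\end{itemize}

Let $g\in A$ have prime power order $q$. Choose a lift $x\in E$ and put $a=x^q\in k^\times$. For every divisor $d$ of $q$, the element $a=(x^{q/d})^d$ is a $d$-th power in $k(\mu_d)$, by (2). The extension $k(\mu_q)/k$ is cyclic: for odd $q$ because $(\Z/q)^\times$ is cyclic, and for even $q$ by hypothesis. Lemma \ref{kummer} gives $u\in k^\times$ with $a=u^q$. So $xu^{-1}$ is a lift of $g$ of order $q$.

Write $A$ as a direct product of cyclic groups of prime power order, and lift a generator of each factor in this way. The lifts commute by (1), so they define a homomorphic section $A\to E_A$. Hence $\alpha_A=0$.

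(ii) Put $k'=k(\sqrt{-1})$. The condition $Cyc(G,k')$ holds, since for $r\geq2$ the kernel of $(\Z/2^r)^\times\to(\Z/4)^\times$ is cyclic. By (i), $\alpha_A$ vanishes in $H^2(A,k'^\times)$. Applying the norm $k'^\times\to k^\times$ gives $[k':k]\,\alpha_A=0$.
\end{proof}

\noindent\textbf{Notation.} For a $G$-module $M$, let $\Sha^2_{ab}(G,M)\subset H^2(G,M)$ be the group of classes that vanish on all abelian subgroups of $G$. Define $\Sha^2_{bicyc}(G,M)$ in the same way, using only the abelian subgroups generated by at most two elements.

\begin{theo}[{Colliot-Th\'el\`ene \cite[Thm.~2.6]{ct}}]\label{main}
Assume $Cyc(G,k)$.

(a) The natural map $H^2(G,k^\times)\to H^2(G,k(X)^\times)$ sends a subgroup of $\Sha^2_{ab}(G,k^\times)$ isomorphically onto $H^2_{nr}(G,k(X)^\times)=\Br^0_{nr}(k(Y))$.

(b) The inclusion $\mu(k)\subset k^\times$ induces an isomorphism
$$\Sha^2_{ab}(G,\mu(k))\xrightarrow{\ \sim\ }\Sha^2_{ab}(G,k^\times).$$
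Thus the natural map $H^2(G,\mu(k))\to H^2(G,k(X)^\times)$ sends a subgroup of $\Sha^2_{ab}(G,\mu(k))$ isomorphically onto $\Br^0_{nr}(k(Y))$.
\end{theo}

\begin{proof}
Part (a) is \eqref{incl} together with Theorem \ref{abelian}(i).

For (b), note that $N=k^\times/\mu(k)$ is torsion-free. For each subgroup $H\subset G$ we therefore have $H^1(H,N)=0$ and, as $N\otimes\Q$ is uniquely divisible, $H^2(H,N)=\Hom(H,N\otimes\Q/\Z)$. We obtain exact sequences
$$0\to H^2(H,\mu(k))\to H^2(H,k^\times)\to\Hom(H,N\otimes\Q/\Z),$$
compatible with restriction. A class in $\Sha^2_{ab}(G,k^\times)$ maps to a homomorphism on $G$ that is zero on each cyclic subgroup, hence is zero. So the class comes from a unique element of $H^2(G,\mu(k))$. By injectivity on the left, that element vanishes on the same subgroups.
\end{proof}

\begin{cor}[{\cite[Cor.~2.8]{ct}}]
(a) If $\mu(k)$ is finite of order prime to $|G|$, then $\Br_{nr}(k(Y)/k)=\Br(k)$. This applies when $k=\Q$ and $|G|$ is odd.

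(b) For $k=\R$, we have $\Br^0_{nr}(\R(Y))\subset\Sha^2_{ab}(G,\Z/2)$, and $\Br_{nr}(\R(Y)/\R)$ is killed by $2$. If $G$ has an abelian Sylow $2$-subgroup, then $\Br^0_{nr}(\R(Y))=0$.
\end{cor}

\begin{proof}
In (a), $|G|$ is odd because $-1\in\mu(k)$, so Theorem \ref{main} applies. The group $H^2(G,\mu(k))$ is zero, being killed by two coprime integers. In (b), $Cyc(G,\R)$ always holds, both $\mu(\R)$ and $\Br(\R)$ have order $2$, and restriction to a Sylow $2$-subgroup is injective on $H^2(G,\Z/2)$.
\end{proof}

\begin{rema}
The proper divisors of $q$ are needed in Lemma \ref{kummer}: the number $-4=(1+\sqrt{-1})^4$ is not a fourth power in $\Q$. Cyclicity is needed too, as Wang's example shows: $16$ is a $d$-th power in $\Q(\mu_d)$ for each divisor $d$ of $8$, but it is not an eighth power in $\Q$. This lemma is the only place where the proof uses $Cyc(G,k)$.
\end{rema}

When $k$ has enough roots of unity, the inclusion in Theorem \ref{main} is an equality. We include a proof for completeness. The reverse inclusion is Bogomolov's argument (see \cite[Thm.~6.1]{cts}), phrased with the extension $E$.

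\begin{theo}[{\cite{bog}, \cite[Thm.~2.11]{ct}}]
Suppose that $\mu_m\subset k$ whenever $G$ has an element of order $m$. For $M=\mu(k)$ and for $M=k^\times$, the natural maps are isomorphisms of finite groups
$$\Sha^2_{ab}(G,M)\xrightarrow{\ \sim\ }\Sha^2_{bicyc}(G,M)\xrightarrow{\ \sim\ }\Br^0_{nr}(k(Y)).$$
\end{theo}

\begin{proof}
The condition $Cyc(G,k)$ holds, and the proof of Theorem \ref{main}(b) applies equally to $\Sha^2_{bicyc}$. To get the isomorphisms, it is therefore enough to show that each $\alpha\in\Sha^2_{bicyc}(G,k^\times)$ is unramified. Let $E$ be a central extension with class $\alpha$.

Take a discrete valuation of $k(Y)$ trivial on $k$, extend it to $k(X)$, and let $L/F$ be the extension of completions. Let $D=\Gal(L/F)\subset G$, with inertia subgroup $I$ of order $m$. As the residue characteristic is zero, there is a $D$-equivariant isomorphism $I\simeq\mu_m$ \cite[Ch.~IV, \S2]{ser}. Since $\mu_m\subset k$, the cyclic group $I$ is central in $D$.

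For $h\in D$, the group $\langle I,h\rangle$ is thus abelian on two generators, so $E$ splits over it and $E_{\langle I,h\rangle}$ is abelian. It follows that $I$ lifts isomorphically to a central subgroup $\widetilde I$ of $E_D$. Then $E_D$ is the pull-back of the extension $E_D/\widetilde I$ of $D/I$ by $k^\times$. So the image of $\alpha$ in $\Br(F)$ is given by a cocycle for the unramified extension $L^I/F$ with values in $k^\times$. The residue is computed by applying the valuation to this cocycle \cite[Ch.~XII, \S3]{ser}, and is therefore zero.

Finally, $H^2(G,\mu(k))$ is an extension of $\Hom(H_2(G,\Z),\mu(k))$ by $\Ext(G^{ab},\mu(k))$. Both groups are finite, because $\mu(k)$ embeds in $\Q/\Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{at} E. Artin and J. Tate, \emph{Class field theory}, Benjamin, New York, 1968.

\bibitem{bog} F. A. Bogomolov, \emph{The Brauer group of quotient spaces of linear representations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{51} (1987), 485--516.

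\bibitem{bdh} M. Borovoi, C. Demarche and D. Harari, \emph{Complexes de groupes de type multiplicatif et groupe de Brauer non ramifi\'e des espaces homog\`enes}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 651--692.

\bibitem{ctsb} J.-L. Colliot-Th\'el\`ene, \emph{Birational invariants, purity and the Gersten conjecture}, Proc. Sympos. Pure Math. \textbf{58}, Part 1, Amer. Math. Soc., 1995, 1--64.

\bibitem{ct} J.-L. Colliot-Th\'el\`ene, \emph{Groupe de Brauer non ramifi\'e de quotients par un groupe fini}, arXiv:1201.1815 (January 2012); Proc. Amer. Math. Soc. \textbf{142} (2014), 1457--1469.

\bibitem{cts} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group)}, in Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., Mumbai, 2007, 113--186.

\bibitem{dem} C. Demarche, \emph{Groupe de Brauer non ramifi\'e d'espaces homog\`enes \`a stabilisateurs finis}, Math. Ann. \textbf{346} (2010), 949--968.

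\bibitem{fis} E. Fischer, \emph{Die Isomorphie der Invariantenk\"orper der endlichen Abelschen Gruppen linearer Transformationen}, Nachr. Ges. Wiss. G\"ottingen (1915), 77--80.

\bibitem{har} D. Harari, \emph{Quelques propri\'et\'es d'approximation reli\'ees \`a la cohomologie galoisienne d'un groupe alg\'ebrique fini}, Bull. Soc. Math. France \textbf{135} (2007), 549--564.

\bibitem{ls} D. Loughran and T. Santens, \emph{Malle's conjecture and Brauer groups of stacks}, arXiv:2412.04196.

\bibitem{la} G. Lucchini Arteche, \emph{The unramified Brauer group of homogeneous spaces with finite stabilizer}, arXiv:1709.01170; Trans. Amer. Math. Soc. \textbf{372} (2019), 5393--5408.

\bibitem{sal} D. J. Saltman, \emph{Generic Galois extensions and problems in field theory}, Adv. Math. \textbf{43} (1982), 250--283.

\bibitem{ser} J.-P. Serre, \emph{Corps locaux}, Hermann, Paris, 1962.

\end{thebibliography}

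\end{document}
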